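\documentclass[aps,pre,reprint,floatfix,amsfonts,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[noEnd=false,indLines=false]{algpseudocodex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Algorithm to generate hierarchical crack patterns with curved cracks, right-angle junctions, and provably regular cells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A recursive algorithm is given that cuts each cell along one of its own hyperbolic geodesics. We prove that the cracks are curved and meet at exactly $90^\circ$ (or $120^\circ$ in optional stars), that cell areas can be kept within a factor of three, that cell shapes do not degenerate however deep the hierarchy is, and that the conductance grows as the square root of the edge density.
\end{abstract}

\maketitle

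\section{Introduction: Hierarchical crack patterns in drying films and their geometric models}

A drying film breaks up by successive division of its cells~\cite{Bohn2005,Bohn2005a}. Young cracks bend so as to reach older ones nearly at a right angle, forming $T$-junctions in the terminology of~\cite{Gray1976}. Defects may also emit three cracks about $120^\circ$ apart, forming $Y$-junctions. When there are no such stars, the pattern can be classified as in~\cite{Bohn2005}: the frame has order zero, and the order of a crack exceeds by one the larger of the orders of the two cracks on which it ends. Metallized patterns serve as transparent electrodes~\cite{Voronin2023}, in which the width of a conductor depends on its order~\cite{Kumar2021}.

Tarasevich, Eserkepov, and Vodolazskaya~\cite{TEV2025} imitated the hierarchy by a recursive Voronoi tessellation. As they point out, it does not reproduce curved cracks or perpendicular junctions, and its hierarchy is not that of~\cite{Bohn2005}. Other cell division models~\cite{Nagel2005,Cowan2010,Leon2020,Vazquez2026} also use straight cuts. This is a real obstruction, since straight cuts that divide a square successively at right angles can have only two directions.

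A later comparison with real samples~\cite{TEB2026} names three defects of tessellation models: straight cracks, wrong junction angles, and too wide a spread of cell sizes. The best agreement there was obtained with a growth simulation, in which a crack advances by small random steps and is steered to end perpendicularly. That simulation has several adjustable parameters and no $Y$-junctions, and its statistics are known from computer experiments. We know of no generator with curved, perpendicular cracks whose cells have been proved to remain regular as the hierarchy deepens. Here we construct one.

\section{Recursive algorithm dividing cells along hyperbolic geodesics}

Our construction combines several known ideas. Cracks drawn in both directions from an interior nucleus appear, with straight lines, in the random homogeneous tessellation studied in~\cite{TEB2026}. Dividing the largest cell first is known to confine areas to a window~\cite{Vazquez2026}. A random cut through a centerpoint is the basis of geometric separators for graphs~\cite{Miller1997}, and centerpoints in the hyperbolic plane are used in~\cite{Kisfaludi2020}. Conformal images of hyperbolic geodesics are used in mesh generation~\cite{Bishop2010}. Our contribution is to cut every cell in its own hyperbolic geometry and to control the result over arbitrarily many generations.

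The sample is the unit square. There are three parameters: a balance parameter $0<\beta\le1/3$, the largest allowed cell area $0<a<\beta$, and the probability $q$ of attempting a star. The basic version has $\beta=1/3$ and $q=0$. We write $A$ and $P$ for the area and perimeter of a cell. Positive constants $c$ and $C$ depend only on $\beta$ and may change from line to line.

Let $z_0$ be a point of a cell $\Omega$. Let $f$ map the unit disk conformally onto $\Omega$, with $f(0)=z_0$ and $f'(0)>0$. The curve
$$
\gamma_\theta=\{f(re^{i\theta}):0\le r\le1\}
$$
is called an \emph{arm}. It is the field line that leaves a point charge at $z_0$ in the direction $\theta$ when $\partial\Omega$ is grounded. The union $\gamma_\theta\cup\gamma_{\theta+\pi}$ is a geodesic of the hyperbolic metric of $\Omega$. We call $z_0$ \emph{balanced} if every geodesic through it leaves area at least $\beta A$ on each side.

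\begin{algorithmic}[1]
\State cells $\gets$ \{unit square\}
\While{some cell has area greater than $a$}
  \State $\Omega\gets$ the largest cell
  \State $z_0\gets$ a balanced point of $\Omega$
  \State $\theta\gets$ a uniform random angle in $[0,2\pi)$
  \State cut $\gets\gamma_\theta\cup\gamma_{\theta+\pi}$
  \If{an independent event of probability $q$ occurs}
    \State star $\gets\gamma_\theta\cup\gamma_{\theta+2\pi/3}\cup\gamma_{\theta-2\pi/3}$
    \If{all three sectors have area above $\beta a$}
      \State cut $\gets$ star
    \EndIf
  \EndIf
  \State replace $\Omega$ by the components of $\Omega\setminus{}$cut
\EndWhile
\end{algorithmic}

The nucleus $z_0$ is chosen before $\theta$, by any measurable rule that uses only $\Omega$ and fresh random numbers. Different cells therefore evolve independently. For $B\ge a$, \emph{level $B$} means the network at the first moment when all areas are at most $B$.

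The following two facts hold whatever the shape of the cell.

\begin{lemma}\label{lem:center}
Every cell contains a balanced point.
\end{lemma}
\begin{proof}
Map the cell conformally onto the disk and apply $\zeta\mapsto2\zeta/(1+|\zeta|^2)$. In these Klein coordinates geodesics are straight chords, and the normalized area of the cell becomes a probability measure with a density. By Rado's theorem~\cite{Rado1946}, there is a point such that every closed half-plane containing it has measure at least $1/3$. This point lies in the open disk, since otherwise one such half-plane would have measure zero. Its preimage is balanced.
\end{proof}

\begin{lemma}\label{lem:length}
Let $J(\theta)=\int_0^1|f'(re^{i\theta})|^2dr$. For uniform $\theta$,
\begin{equation}\label{eq:J}
\E J\le A/\pi,\qquad \E|\gamma_\theta|\le\sqrt{A/\pi},
\end{equation}
where $|\gamma_\theta|$ is the length of the arm.
\end{lemma}
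\begin{proof}
This is the classical length--area argument. If $f=\sum_n b_n\zeta^n$, Parseval's identity gives
$$
\E J=\sum_{n\ge1}\frac{n^2|b_n|^2}{2n-1}\le\sum_{n\ge1}n|b_n|^2=\frac A\pi .
$$
The Cauchy--Schwarz inequality gives $|\gamma_\theta|\le\sqrt{J(\theta)}$ and then the second bound.
\end{proof}

\subsection{Geometric and topological properties of the geodesic networks}

Let $N$ be the final number of cells and $N_Y$ the number of stars. A \emph{corner} of a cell is a boundary point with interior angle less than $180^\circ$.

\begin{theorem}\label{th:basic}
The following statements hold with probability one.

(i) Every junction is either a $T$-junction with angles exactly $90^\circ,90^\circ,180^\circ$ or the center of a star with angles exactly $120^\circ$. There are no dead ends. For $q=0$, every crack has an order in the sense of~\cite{Bohn2005}.

(ii) Every arm is an analytic curve and is not straight.

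(iii) All final areas lie in $(\beta a,a]$, so $1/a\le N<1/(\beta a)$.

(iv) There are $2(N-1)$ junctions, counting those on the frame. The mean number of corners per cell is $4+N_Y/N$.
\end{theorem}
\begin{proof}
(i) Suppose that a cell is a Jordan domain bounded by finitely many regular analytic arcs, as the square is. Then $f$ extends to a homeomorphism of the closed disk (Carath\'eodory's theorem), and it extends conformally across the preimage of each open arc (Schwarz reflection)~\cite{Pommerenke1992}. The finitely many existing junctions and corners are hit with probability zero. Hence each arm is regular and analytic up to its end, and it is perpendicular to $\partial\Omega$ because a radius is perpendicular to the circle. Angles at $z_0$ are also preserved. The new cells are images of sectors, so they satisfy the same assumption. For $q=0$, the cracks are the maximal smooth curves inside the sample, and each ends on strictly older cracks or on the frame. Their orders are thus defined by induction.

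(ii) A cell has corners, so it is not a disk, and $\log f'$ is not constant. Let $b\zeta^n$ be its first nonconstant term. If $\gamma_\theta$ is straight, then $\arg f'$ is constant on the corresponding radius, so $\operatorname{Im}(be^{in\theta})=0$. Only finitely many $\theta$ satisfy this condition.

(iii) Only cells with $A>a$ are divided. A geodesic leaves parts of area at least $\beta A>\beta a$, and stars are tested explicitly. In particular, the algorithm terminates.

(iv) A geodesic adds one cell, two junctions, and four corners. A star adds two cells, four junctions, and nine corners.
\end{proof}

For $q=0$, part (iv) is the four-side rule of~\cite{Bohn2005a}. Since $f'(0)>0$, the direction of $\gamma_\theta$ at its nucleus is $\theta$. These directions are drawn independently and uniformly, so their empirical distribution becomes uniform as $a\to0$. Note also that a $120^\circ$ sector lies in a half-disk. Consequently, in every division,
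\begin{equation}\label{eq:shrink}
A_{\text{child}}\le(1-\beta)A_{\text{parent}} .
\end{equation}

The bending of cracks does not die out in late generations.

\begin{theorem}\label{th:curv}
Let $q=0$, and let $K$ be the integral of the absolute curvature over all $N-1$ cracks. Then $\E[K/(N-1)]\ge\pi\beta^2/8$ for every $a$.
\end{theorem}
\begin{proof}
At level $a/\beta$ there are at least $\beta/a$ cells. Each has area greater than $a$ and will be divided. For such a cell, let $T$ be the total absolute curvature of its sides, and let $\tau$ be that of the crack dividing it. Then $K\ge\sum(T/2+\tau)$.

All corners are right angles, so the direction of the boundary normal is continuous modulo $\pi/2$. Its values modulo $\pi/2$ thus fill an arc of length at most $T$. An arm starts in a uniform direction and ends along a normal. Its mean total curvature is therefore at least the mean distance from a uniform point to that arc, which is at least
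$$
\frac{[\max(0,\pi/2-T)]^2}{2\pi}\ge\frac\pi8-\frac T2 .
$$
Hence each cell contributes at least $\pi/8$ on average, and $\E K\ge\pi\beta/(8a)$. It remains to use $N<1/(\beta a)$.
\end{proof}

The mean elongation of the cells obeys an explicit bound.

\begin{theorem}\label{th:mean}
Put $g=\sqrt\beta+\sqrt{1-\beta}-1$. For every $a$, the final cells satisfy
\begin{equation}\label{eq:mean}
\E\sum_iP_i\le\kappa\,\E\sum_i\sqrt{A_i},\qquad \kappa=\frac{4(1+q)}{g\sqrt\pi}.
\end{equation}
\end{theorem}
\begin{proof}
Consider the division of a cell of area $A$. By~\eqref{eq:shrink}, the area fraction $u$ of its largest part lies in $[\beta,1-\beta]$. By subadditivity and concavity of the square root, $\sum\sqrt{A_i}$ increases by at least $(\sqrt u+\sqrt{1-u}-1)\sqrt A\ge g\sqrt A$.

The new length is at most $|\gamma_\theta|+|\gamma_{\theta+\pi}|$, plus the lengths of $\gamma_{\theta\pm2\pi/3}$ if a star is attempted. It is counted twice in $\sum P_i$. By~\eqref{eq:J}, the conditional mean increase of $\sum P_i$ is at most $4(1+q)\sqrt{A/\pi}=\kappa g\sqrt A$. Thus the mean of $\sum P_i-\kappa\sum\sqrt{A_i}$ never increases. It starts at $4-\kappa<0$, and the number of steps is bounded.
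\end{proof}

In the basic version, $\kappa\approx5.73$. Every planar figure has $P\ge2\sqrt{\pi A}$, so the mean total perimeter is less than $1.62$ times that of disks with the same areas.

We also need the length accumulated by each stage of the hierarchy. Let $\Pi_B$ be the total perimeter of the cells at level $B$. For $a\le B\le B_0$,
\begin{equation}\label{eq:level}
\E[\Pi_B\mid\text{level }B_0]\le\Pi_{B_0}+\frac{10}{\beta\sqrt B}.
\end{equation}
Indeed, a division adds at most $8\sqrt{A/\pi}$ on average. Write $\sqrt A=\int_\Omega A^{-1/2}d^2x$ and sum over all divided cells with $A>B$. By~\eqref{eq:shrink}, those containing a given point $x$ contribute at most
$$
B^{-1/2}\sum_{j\ge0}(1-\beta)^{j/2}\le\frac2{\beta\sqrt B}
$$
to the integrand. Since $16/\sqrt\pi<10$, this proves~\eqref{eq:level}. The isoperimetric inequality gives the matching lower bound $\Pi_B\ge2\sqrt{\pi/B}$.

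\subsection{Shapes of the cells after arbitrarily many divisions}

A bound on the mean still allows a few very long cells, and one such cell can block the current through the sample. Our main result shows that elongated cells are rare at every depth of the hierarchy.

\begin{theorem}\label{th:tail}
For all $a$, $q$, and $s>0$, the expected fraction of final cells with $P/\sqrt A>s$ is at most $Ce^{-c\sqrt s}$. The expected fraction with more than $k$ corners is at most $Ce^{-ck}$.
\end{theorem}

The proof has three steps. An arm is unlikely to run close to an older crack for long. A cell can have a long boundary only if some arms do so. Finally, few cells touch cracks much older than themselves.

Put $\eps=\sqrt a$. Call a point of an arm \emph{clear} if it is farther than $4\eps$ both from the boundary of the cell being divided and from the other arms of that division. Otherwise call it \emph{crowded}. A point on a side of the frame is clear if it is farther than $4\eps$ from the other three sides. The crowded part of the frame has length at most $32\eps$.

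\begin{lemma}\label{lem:crowded}
If $m\ge1$ and $J(\theta)\le ae^{2m}$, the crowded part of $\gamma_\theta$ has length at most $65m\eps$.
\end{lemma}
\begin{proof}
Let $\zeta=re^{i\theta}$ and $\rho=\min(r,1-r)$. The open disk of radius $\rho$ about $\zeta$ lies in the unit disk and misses the other radii of the cut. By Koebe's one-quarter theorem~\cite{Pommerenke1992}, its image contains the disk of radius $\rho|f'(\zeta)|/4$ about $f(\zeta)$. Hence $|f'(\zeta)|\le16\eps/\rho$ at crowded points.

Take $\delta=e^{-2m}/2$. The crowded points with $\delta\le r\le1-\delta$ have total length at most $32\eps\ln[1/(2\delta)]=64m\eps$. By the Cauchy--Schwarz inequality, the two remaining intervals contribute at most $\sqrt{2\delta J}\le\eps$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let a final cell $D$ descend from a cell $\Omega$. Let $\mathcal A$ consist of all arms made in the chain of divisions leading from $\Omega$ to $D$, together with the sides of the frame if $\Omega$ is the square. Let $t$ be their total crowded length, and let $\Gamma$ be the part of $\partial D$ lying on them. Then
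$$
|\Gamma|\le\tfrac43\eps+3t .
$$
\end{lemma}
\begin{proof}
Only points on members of $\mathcal A$ are called clear or crowded in this proof. Let $x$ be a clear point of $\gamma\in\mathcal A$. We claim that the two open disks of radius $2\eps$ tangent to $\gamma$ at $x$ contain no clear points.

Clear points on different members are more than $4\eps$ apart. For members of the same age this is the definition. Otherwise, the closed $4\eps$-neighborhood of the younger point lies inside a cell, which contains no older boundary. It remains to show that the disks miss $\gamma$ itself. For the frame this is obvious. For an arm, their closures lie in the cell that it divided. By J{\o}rgensen's theorem~\cite{Jorgensen1956}, a Euclidean disk contained in a simply connected domain is convex in the hyperbolic metric of that domain. In Klein coordinates each disk is thus a smooth open convex set, and $\gamma$ lies on one of its tangent lines. The claim follows.

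Next we use the standard argument for sets of positive reach~\cite{Federer1959}. Let $n_x$ be a unit normal at $x$. By the claim, for clear $x$ and $y$,
$$
|n_x\cdot(x-y)|\le\frac{|x-y|^2}{4\eps},
$$
and the curvature at $x$ is at most $1/(2\eps)$. Let $p=x+un_x$ and $p'=y+u'n_y$ with $|u|,|u'|\le\eps$. Then $(p-p')\cdot(x-y)\ge|x-y|^2/2$, so
\begin{equation}\label{eq:lip}
|x-y|\le2|p-p'| .
\end{equation}

From each clear point $x\in\Gamma$, except for the finitely many junctions, draw the normal segment of length $\eps$ pointing into $D$. By~\eqref{eq:lip}, these segments are disjoint. Those that stay in $D$ sweep out an area of at least
$$
\int_0^\eps\Bigl(1-\frac u{2\eps}\Bigr)du=\frac{3\eps}4
$$
per unit length of their feet. The area of $D$ is at most $\eps^2$, so these feet have total length at most $4\eps/3$.

Every other segment contains a point $p\ne x$ of $\partial D$. This point lies on a member of $\mathcal A$, since either $\partial\Omega$ consists of such members or it is farther than $4\eps$ from $x$. It also lies in a tangent disk at $x$, so it is crowded. By~\eqref{eq:lip}, the map $p\mapsto x$ at most doubles lengths, so these feet have total length at most $2t$. The crowded points of $\Gamma$ add at most $t$.
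\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
For an integer $m\ge1$, put
$$
B=ae^m,\qquad R_m=900m^2\eps/\beta .
$$
Call a final cell \emph{$m$-bad} if $P>R_m$ or if it has more than $4m/\beta+4$ corners. Let $X$ be an independent uniform point of the square. Let $\Omega$ and $D$ be its cells at level $B$ and at the end.

By~\eqref{eq:shrink}, the number $n$ of divisions leading from $\Omega$ to $D$ satisfies $n\le m/\beta+1\le4m/(3\beta)$. Each division has four candidate arms, with directions $\theta$, $\theta+\pi$, and $\theta\pm2\pi/3$. Given $X$ and the past, each candidate has $J>ae^{2m}$ with probability at most $e^{-m}/\pi$, by~\eqref{eq:J} and Markov's inequality. So, outside an event of conditional probability at most $2me^{-m}/\beta$, Lemma~\ref{lem:crowded} applies to all the arms in the chain. There are at most $4m/\beta$ of them, and Lemma~\ref{lem:tube} gives
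\begin{equation}\label{eq:Gamma}
|\Gamma|\le\Bigl(\frac43+\frac{780m^2}\beta+96\Bigr)\eps<R_m-\eps .
\end{equation}

Assume~\eqref{eq:Gamma}. If $B\ge1$, then $\Omega$ is the square and $\Gamma=\partial D$. Now let $B<1$, and suppose that $X$ is farther than $R_m$ from $\partial\Omega$. Since $D$ has area at most $\eps^2$, some point of $\partial D$ is within $\eps$ of $X$. If $\partial D$ met $\partial\Omega$, the arc of $\partial D$ from that point to the first contact would lie in $\Gamma$ and be longer than $R_m-\eps$. This contradicts~\eqref{eq:Gamma}. So $\partial D$ misses $\partial\Omega$, and again $\Gamma=\partial D$. In both cases $P<R_m$. Moreover, $D$ has at most $3n+4$ corners, because a division gives a child at most three new ones. Thus $D$ is not $m$-bad.

The part of a cell within distance $R$ of its boundary has area at most $6RP$. For $P\ge R$ this follows from the bound $2RP+\pi R^2$ on the area of the $R$-neighborhood of a curve, and for $P<R$ from the isoperimetric inequality. Given level $B$, the point $X$ therefore lies within $R_m$ of $\partial\Omega$ with probability at most $6R_m\Pi_B$. Using~\eqref{eq:level}, we obtain for $B<1$ and $B\le B_0\le1$
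\begin{multline}\label{eq:cond}
\Pr[D\text{ is $m$-bad}\mid\text{level }B_0]\\
\le Cm^2\bigl(e^{-m/2}+\eps\Pi_{B_0}\bigr).
\end{multline}
Take $B_0=1$. Then $\Pi_{B_0}=4$, and $\eps<e^{-m/2}$ because $B<1$. Together with the case $B\ge1$, this gives
\begin{equation}\label{eq:tail}
\Pr[D\text{ is $m$-bad}]\le Cm^2e^{-m/2}\quad\text{for all }m\ge1 .
\end{equation}
The left side is the expected area covered by $m$-bad cells. By Theorem~\ref{th:basic}(iii), their fraction by number is at most $1/\beta$ times that area. All other cells have $P/\sqrt A\le900m^2\beta^{-3/2}$ and at most $4m/\beta+4$ corners. Choosing $m$ proportional to $\sqrt s$ or to $k$ completes the proof.
\end{proof}

\subsection{Electrical conductance of the geodesic networks}

Fill the cracks with a material of conductivity $\sigma_0$ and thickness $h$. The widths $w$ may depend on the crack order in any way. Let $w_{\min}$ be the smallest width and $\bar w$ the length-weighted mean. The left and right sides of the square are electrodes, and the other two sides are insulating. By Dirichlet's principle, the conductance is
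\begin{equation}\label{eq:G}
G=\sigma_0h\min_v\int w\,|v'|^2\,dl ,
\end{equation}
where $v$ is continuous on the network and equals $0$ and $1$ on the two electrodes. Let $n_\text{E}$ be the number density of conducting edges. Each division adds at least as many edges as cells, and there are $2(N-1)$ junctions of degree three. Hence $N-1\le n_\text{E}\le3(N-1)$.

\begin{theorem}\label{th:G}
With probability tending to one as $a\to0$,
$$
c\,w_{\min}\sqrt{n_\text{E}}\le\frac G{\sigma_0h}\le C\,\bar w\sqrt{n_\text{E}} .
$$
\end{theorem}
\begin{proof}
We first show that $Z=\eps^{-1}\sum_iP_i^3$ is at most $C$ with probability tending to one. Since $A_i>\beta\eps^2$, each term of $Z$ is at most $\beta^{-1}A_i(P_i/\eps)^3$. Put $m_0=\lfloor\frac14\ln(1/a)\rfloor$ and $B_0=\sqrt a$. Write $Z=Z_1+Z_2$, where $Z_1$ collects the cells with $P_i\le R_{m_0}$. By~\eqref{eq:tail},
$$
\E Z_2\le C\sum_{m\ge m_0}m^8e^{-m/2}\to0 .
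$$

By~\eqref{eq:level}, $\E\Pi_{B_0}\le Ca^{-1/4}$, so $\Pi_{B_0}\le a^{-3/8}$ with probability tending to one. Condition on a level $B_0$ with this property. For $m\le m_0$ we have $ae^m\le B_0$ and $\eps\Pi_{B_0}\le a^{1/8}\le e^{-m/2}$. Then~\eqref{eq:cond} bounds the conditional mean of $Z_1$ by the constant $C+C\sum_m m^8e^{-m/2}$.

The contributions to $Z_1$ from different cells of level $B_0$ are conditionally independent. Each is at most
$$
\frac{B_0}{\beta a}\,\frac{R_{m_0}^3}\eps\le C\sqrt a\,\ln^6(1/a).
$$
The conditional variance is at most this quantity times the conditional mean, so it tends to zero. Chebyshev's inequality now gives the bound on $Z$.

Suppose that $Z\le C$. For small $a$, all perimeters are then less than $1/2$. For $1/4\le y\le3/4$, the cells meeting the horizontal line at height $y$ do not touch the insulating sides. Among them is a chain of distinct cells, with consecutive boundaries in contact, that joins the electrodes. On a closed boundary, the oscillation of $v$ is at most $\frac12\oint|v'|\,dl$. These quantities, summed over the cells meeting the line, must therefore total at least one.

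Integrate this inequality over $y$. Cell $i$ has height at most $P_i/2$, and each edge borders two cells, so the Cauchy--Schwarz inequality gives
$$
\frac12\le\frac14\sum_iP_i\oint_i|v'|\,dl
\le\frac14\Bigl(2\sum_iP_i^3\int|v'|^2dl\Bigr)^{1/2}.
$$
Thus $G\ge2\sigma_0hw_{\min}/(Z\eps)$. This is the lower bound, since $n_\text{E}\le3/(\beta\eps^2)$.

For the upper bound, take $v$ in~\eqref{eq:G} to be the horizontal coordinate. H\"older's inequality gives
$$
\frac G{\sigma_0h\bar w}\le\frac12\sum_iP_i\le\frac12N^{2/3}(Z\eps)^{1/3}\le C\sqrt N ,
$$
because $\eps\le(\beta N)^{-1/2}$.
\end{proof}

\section{Conclusion}

Division along hyperbolic geodesics removes the three defects of tessellation models listed in~\cite{TEB2026}, and for $q=0$ it produces the hierarchy of~\cite{Bohn2005}. Curvature and right angles both follow from conformality, so no steering rule is needed. The bounds on cell areas and shapes hold for any number of generations. Table~\ref{tab:compare} compares the algorithm with its two closest predecessors.

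\begin{table}[!htb]
\caption{Comparison of generators. A dash means that the cited work gives no such result.}\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Recursive & Growth & This\\
 & Voronoi~\cite{TEV2025} & model~\cite{TEB2026} & work\\
\hline
Curved cracks & no & yes & yes\\
$90^\circ$ at $T$-junctions & broad peak & steered & exact\\
$120^\circ$ at $Y$-junctions & broad peak & absent & exact\\
Bound on $A_{\max}/A_{\min}$ & -- & -- & $1/\beta$\\
Shape bounds at all depths & -- & -- & proved\\
$G$ of order $\sqrt{n_\text{E}}$ & numerical & -- & proved\\
\end{tabular}
\end{ruledtabular}
\end{table}

For widths within a fixed ratio, such as the values $1:0.8:0.6$ used in~\cite{TEV2025}, Theorem~\ref{th:G} shows that the reduced conductivity $G/(\sigma_0\bar wh)$ is of order $\sqrt{n_\text{E}}$. For Voronoi-based crack models, this law was obtained by simulation and by mean-field or effective-medium approximations~\cite{TEV2025,TEV2026}. Our constants are crude, and they do not give a prefactor to compare with the numerical value $0.47$ of~\cite{TEV2025}.

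The model is geometric and is not derived from fracture mechanics. Each step needs a conformal map and a balanced point, so it costs more than a Voronoi step. Uniformity of orientation is established at the nuclei, not along the whole length of the cracks. We have not implemented the algorithm, and a comparison of its full distributions with images of real films remains to be made.

\end{document}
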